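\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ud}{\uparrow\downarrow}
\newcommand{\du}{\downarrow\uparrow}
\newcommand{\Wud}{W^{\ud}}
\newcommand{\Wdu}{W^{\du}}
\DeclareMathOperator{\Var}{Var}

\title{An Urn Proof for Product-Based High-Dimensional Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Golowich (RANDOM 2021) showed how to turn an expander graph $G$ into an $H$-dimensional simplicial complex whose up-down walk on $k$-dimensional faces has spectral gap $\Omega(\frac{\nu_2(G)}{k^2\log H})$. In this paper, we give a short, self-contained proof of this theorem, with the same hypotheses and constants. We reveal the vertices of a random face one at a time. As soon as both endpoints of an edge of $G$ have appeared, the process is a P\'olya urn. This rule gives a single identity that bounds the expansion of the links of all nonempty faces, and that replaces the weight ratio calculations and explicit diagonalizations in the original analysis. We also recover the exact local and global expansion of the complex.
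\end{abstract}

\section{Introduction}
Expander graphs admit many elementary constructions and analyses (see \cite{HLW06}). For their higher-dimensional analogues, the strongest bounded-degree examples come from algebra, as with Ramanujan complexes \cite{LSV05} and coset complexes \cite{KO20}. Liu, Mohanty, and Yang~\cite{LMY20} found a combinatorial alternative, which takes a product of a graph with a small complete complex. Golowich~\cite{Gol21} then reweighted the faces of this product, and thereby improved the spectral gap bound for its $k$-dimensional walk from exponentially small in $k$ to inverse quadratic.

In this paper, we simplify the proof of Golowich's theorem. The argument uses only conditional expectation and basic linear algebra, and does not rely on any earlier theorem about high-dimensional expanders.

\subsection{High-dimensional expanders}
Following Kaufman and Mass~\cite{KM17}, we measure the expansion of a simplicial complex by the spectral gaps of its \textbf{up-down walks}, which move between faces of equal size by adding one vertex and then deleting one. These gaps are controlled by the \textbf{links} of the complex, which describe the ways to extend a given face \cite{DK17,KO18,AL20}. The main task in analyzing a construction is therefore to bound the second eigenvalue of every link.

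Each vertex of Golowich's complex $Z$ consists of a \textbf{position}, which is a vertex of a graph $G$, and a \textbf{label}. The analysis in \cite{Gol21} groups the faces into orbits under relabeling, and determines the ratios between the weights of these orbits by two inductions, one of which tracks partial harmonic sums. It then writes down and diagonalizes the walk matrices of three kinds of links: those of faces with two positions, of faces with one position, and of the empty face. A theorem of Alev and Lau~\cite{AL20} completes the proof.

We know of no other proof. The recent application of Mao~\cite{Mao26} quotes the result from \cite{Gol21}. Chen and Liu~\cite{CL26} give a short argument that passes from the top links directly to a global gap, but it needs those links to have second eigenvalue below $1/H$, and for $Z$ this value is exactly $1/H$.

\subsection{Contributions}
We list the vertices of a random face of $Z$ in a random order. The weights of $Z$ are values of the beta function, so the positions obey P\'olya's rule \cite{EP23}: once two different positions have appeared, the next one is a copy of a uniformly random earlier one.

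The rule is silent while all positions agree, and this is the case that requires the harmonic sums and the largest matrix in \cite{Gol21}. Our main observation is that \emph{this case never has to be computed}. To bound the expansion of the link of a nonempty face, shift the test function so that it sums to zero over the positions of the face. It then vanishes at the only position where the rule could fail, and the Dirichlet form is given by one identity (Lemma~\ref{lem:identity}), whatever the face. For the empty face, the harmonic number in the theorem comes from a single sum over the time at which a second position first appears.

Several ingredients are not new. The plan of passing through links is that of \cite{Gol21}, and the splitting of a link into a position factor and a label factor is from \cite{LMY20}. The urn rule is equivalent to the first ratio in \cite[Proposition~17]{Gol21}, although no urn appears there. Up-down chains built from ordinary P\'olya urns were studied by Khare and Zhou~\cite{KZ09}. We include the local-to-global theorem of \cite{AL20} with its proof, so that no step is left to a citation.

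The paper proceeds as follows. Section~\ref{sec:prelim} fixes notation and proves the local-to-global bound. Section~\ref{sec:construct} recalls the construction, states the main result, and derives the urn rule. Section~\ref{sec:localexp} proves the main result, and Section~\ref{sec:conc} discusses the quadratic dependence on $k$.

\section{Background and preliminaries}
\label{sec:prelim}
Our notation largely agrees with that of \cite{Gol21}.

\begin{definition}
For a reversible random walk $W$ on a finite set, write $1=\omega_1(W)\geq\omega_2(W)\geq\dots\geq\omega_{\min}(W)\geq-1$ for its eigenvalues, and $\nu_2(W)=1-\omega_2(W)$ for its \textbf{spectral gap}. The walk $W_G$ on a weighted graph $G$ follows an incident edge chosen in proportion to its weight, and $\nu_2(G)=\nu_2(W_G)$.
\end{definition}

A \textbf{stationary step} of $W$ is a pair $(y,y')$ of consecutive states in which $y$ has the stationary distribution. The variational characterization of eigenvalues gives
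\begin{equation}
\label{eq:var}
\nu_2(W)=\min_{f\text{ nonconstant}}\frac{\cE(f)}{\Var f(y)},\qquad\text{where}\quad\cE(f)=\tfrac12\,\bE\big(f(y)-f(y')\big)^2
\end{equation}
is the \textbf{Dirichlet form} of $W$.

\begin{definition}
A \textbf{pure $H$-dimensional simplicial complex} $X$ consists of a finite nonempty family of sets of size $H+1$, together with all of their subsets. Its members are \textbf{faces}, and $X(k)$ is the set of faces of size $k+1$. Positive weights $m$ on $X(H)$ are extended to smaller faces by the \textbf{balance condition}
\[m(\sigma)=\sum_{x\notin\sigma:\ \sigma\cup\{x\}\in X}m(\sigma\cup\{x\}).\]
For $-1\leq k\leq H-2$, the \textbf{link graph} of $\sigma\in X(k)$ has an edge $\{x,x'\}$ of weight $m(\sigma\cup\{x,x'\})$ whenever $\sigma\cup\{x,x'\}\in X(k+2)$, and has no isolated vertices. The \textbf{$k$-dimensional local expansion} $\nu^{(k)}(X)$ is the least spectral gap of the link graph of any $\sigma\in X(k)$. The \textbf{global expansion} is $\nu^{(-1)}(X)$.
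\end{definition}

\begin{definition}
An \textbf{up-step} moves from $\sigma$ to $\sigma\cup\{x\}$ with probability $m(\sigma\cup\{x\})/m(\sigma)$, and a \textbf{down-step} deletes a uniformly random vertex. The \textbf{up-down walk} $\Wud_k$ on $X(k)$ takes an up-step and then a down-step. The \textbf{down-up walk} $\Wdu_k$ takes them in the opposite order.
\end{definition}

All of these walks can be read from one random sequence. Take $H+1$ up-steps starting from $\emptyset$, let $x_1,\dots,x_{H+1}$ be the vertices added, and put $\sigma_r=\{x_1,\dots,x_r\}$. The transition probabilities telescope, so $(x_1,\dots,x_r)$ equals any given ordering of a face $\sigma\in X(r-1)$ with probability $m(\sigma)/m(\emptyset)$. In particular the sequence is \textbf{exchangeable}, meaning that its law is invariant under permuting the indices. The law of $\sigma_{k+1}$ is stationary for $\Wud_k$ and $\Wdu_k$. Given $x_1,\dots,x_r$, the pair $(x_{r+1},x_{r+2})$ is a stationary step on the link graph of $\sigma_r$.

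\begin{theorem}[\cite{AL20}]
\label{thm:localtomix}
For $0\leq k\leq H-1$,
\[\nu_2(\Wud_k)\geq\frac1{k+2}\prod_{j=-1}^{k-1}\nu^{(j)}(X).\]
\end{theorem}
\begin{proof}
Fix $f:X(k)\to\bR$, write $g(x)=f(\sigma_k\cup\{x\})$, and start both walks at $\sigma_{k+1}$. The down-up walk deletes a vertex of $\sigma_{k+1}$ and resamples it. The up-down walk adds $x_{k+2}$, and then either deletes it again or, with probability $\frac{k+1}{k+2}$, deletes a vertex of $\sigma_{k+1}$. By exchangeability we may take the deleted vertex of $\sigma_{k+1}$ to be $x_{k+1}$ in both cases. The two Dirichlet forms are therefore
\begin{equation}
\label{eq:forms}
\cE^{\du}(f)=\bE\Var\big(g(x_{k+1})\mid\sigma_k\big),\qquad
\cE^{\ud}(f)=\frac{k+1}{k+2}\cdot\frac12\,\bE\big(g(x_{k+1})-g(x_{k+2})\big)^2.
\end{equation}
Applying (\ref{eq:var}) in the link graph of $\sigma_k$ gives $\cE^{\ud}(f)\geq\frac{k+1}{k+2}\nu^{(k-1)}(X)\,\cE^{\du}(f)$, and so
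\[\nu_2(\Wud_k)\geq\frac{k+1}{k+2}\,\nu^{(k-1)}(X)\,\nu_2(\Wdu_k).\]
The walk $\Wdu_0$ forgets its starting point, so its gap is $1$. For $k\geq1$, let $Tf=\bE[f(\sigma_{k+1})\mid\sigma_k]$. Then $\Wdu_k=T^*T$ and $\Wud_{k-1}=TT^*$, so $\nu_2(\Wdu_k)=\nu_2(\Wud_{k-1})$. The result follows by induction on $k$.
\end{proof}

\section{Construction}
\label{sec:construct}
Let $G$ be a connected loopless graph on $n$ vertices with positive edge weights $w(u,v)$. Set $w(u,v)=0$ for non-edges, and let $d(u)=\sum_vw(u,v)$.

\begin{definition}[\cite{Gol21}]
\label{def:construct}
For $s\geq H+1$, the pure $H$-dimensional complex $Z$ has vertex set $V(G)\times[s]$, where $(v,b)$ has \textbf{position} $v$ and \textbf{label} $b$. A set $\sigma$ of $H+1$ vertices is a face if its labels are distinct and its set of positions is an edge $\{u,v\}$ of $G$. If $i$ of its vertices have position $u$, so that $1\leq i\leq H$, then
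\[m(\sigma)=w(u,v)\Big/\binom{H-1}{i-1}.\]
\end{definition}
For fixed $H$ and $s$, the complex $Z$ has bounded degree whenever $G$ does. Below, all walks and random vertices refer to $Z$ unless stated otherwise, and
\[h=\sum_{\ell=1}^H\frac1\ell\leq1+\log H.\]

\subsection{Main result}
We prove the main theorem of \cite{Gol21} in the sharper of the two forms given there.

\begin{theorem}[Restatement of Corollary~\ref{cor:main}]
Suppose that $H\geq2$, $s\geq2H$, and $n\geq4$. Then for $0\leq k\leq H-1$,
\[\nu_2(\Wud_k)\geq\frac{\nu_2(G)}{h(k+2)(k+1)}\geq\frac{\nu_2(G)}{(1+\log H)(k+2)(k+1)}.\]
\end{theorem}

\subsection{Positions as an urn process}
Write $x_i=(v_i,b_i)$. The weight of a top face depends only on its positions. Hence $(b_1,\dots,b_{H+1})$ is a uniformly random sequence of distinct labels, independent of $(v_1,\dots,v_{H+1})$. The next lemma contains all that we need to know about the weights.

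\begin{lemma}
\label{lem:urn}
The positions have the following two properties.
\begin{enumerate}
\item[(a)] If $r\leq H$ and $v_1,\dots,v_r$ are not all equal, then given these values, $v_{r+1}$ is distributed as a uniformly random entry of $(v_1,\dots,v_r)$.
\item[(b)] The pair $(v_1,v_2)$ is a stationary step of the lazy walk $(1-\frac1h)I+\frac1hW_G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The beta function $B(i,j)=\frac{(i-1)!\,(j-1)!}{(i+j-1)!}$ satisfies
\begin{equation}
\label{eq:beta}
B(i+1,j)=\frac{i}{i+j}B(i,j),\qquad B(i,j+1)=\frac{j}{i+j}B(i,j).
\end{equation}
We claim that for some constant $c$, any given word with $i\geq1$ letters $u$ and $j\geq1$ letters $v\neq u$, where $i+j\leq H+1$, equals $(v_1,\dots,v_{i+j})$ with probability $c\,w(u,v)B(i,j)$. For $i+j=H+1$ this is Definition~\ref{def:construct}, since then $1/\binom{H-1}{i-1}=H\cdot B(i,j)$. A shorter such word can only be continued by $u$ or $v$, and the two expressions in (\ref{eq:beta}) add up to $B(i,j)$, so the claim follows by downward induction. Now (\ref{eq:beta}) is exactly statement (a).

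For (b), the full sequence of positions is never constant. Summing over the length $\ell$ of its initial constant run and over the position $v$ that follows, and using $B(\ell,1)=1/\ell$, gives
\[\Pr[v_1=u]=\sum_{\ell=1}^H\sum_{v\neq u}c\,w(u,v)B(\ell,1)=c\,h\,d(u).\]
As $\Pr[v_1=u,v_2=v]=c\,w(u,v)$ for $v\neq u$, the step from $u$ to $v$ has probability $\frac{w(u,v)}{h\,d(u)}$.
\end{proof}

\section{Local and global expansion}
\label{sec:localexp}
This section determines the expansion of $Z$ in each dimension, which recovers \cite[Theorem~18]{Gol21}, and deduces the main result.

\begin{theorem}
\label{thm:localexp}
Suppose that $H\geq2$, $s\geq2H$, and $n\geq4$. Then
\[\nu^{(-1)}(Z)=\frac{\nu_2(G)}{h},\qquad\text{and}\qquad\nu^{(k)}(Z)=\frac{k+1}{k+2}\quad\text{for }0\leq k\leq H-2.\]
\end{theorem}

\begin{corollary}
\label{cor:main}
Under the same hypotheses, $\nu_2(\Wud_k)\geq\frac{\nu_2(G)}{h(k+2)(k+1)}$ for $0\leq k\leq H-1$.
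\end{corollary}
\begin{proof}
Substitute Theorem~\ref{thm:localexp} into Theorem~\ref{thm:localtomix}, and note that $\prod_{j=0}^{k-1}\frac{j+1}{j+2}=\frac1{k+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:localexp}}
Fix $0\leq r\leq H-1$, and condition throughout on $x_1,\dots,x_r$. Write $y=v_{r+1}$ and $y'=v_{r+2}$. By exchangeability, $(y,y')$ is a stationary step of a reversible walk $A$ on the possible values of $y$, of which there are at least two.

\begin{lemma}
\label{lem:identity}
Let $r\geq1$. For every $g:V(G)\to\bR$, with $a=\frac1r\sum_{i=1}^rg(v_i)$,
\[\tfrac12\,\bE\big(g(y)-g(y')\big)^2=\frac{r}{r+1}\,\bE\big(g(y)-a\big)^2.\]
Consequently $\omega_2(A)\leq\frac1{r+1}$, with equality if $y$ has at least three possible values.
\end{lemma}
\begin{proof}
Subtracting a constant from $g$ changes neither side, so assume that $a=0$. Then
\[g(y)\,\bE[g(y')\mid y]=\frac{g(y)^2}{r+1}.\]
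Indeed, if $v_1,\dots,v_r,y$ are not all equal, then $\bE[g(y')\mid y]=\frac{ra+g(y)}{r+1}$ by Lemma~\ref{lem:urn}(a). If they are all equal, then $g(y)=a=0$. Taking expectations gives
\[\tfrac12\,\bE\big(g(y)-g(y')\big)^2=\bE\,g(y)^2-\bE\,g(y)g(y')=\frac r{r+1}\,\bE\,g(y)^2,\]
which is the identity.

Since $\bE(g(y)-a)^2\geq\Var g(y)$, formula (\ref{eq:var}) gives $\nu_2(A)\geq\frac r{r+1}$. If $y$ has three or more possible values, then some nonzero $g$ supported on them satisfies the two linear conditions $a=0$ and $\bE\,g(y)=0$, and this $g$ attains the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localexp}]
The labels $(b_{r+1},b_{r+2})$ are independent of $(y,y')$, and form a stationary step of the walk $K$ on the complete graph on the $s-r$ unused labels. The walk on the link graph of $\sigma_r$ is thus $A\otimes K$. The eigenvalues of $K$ are $1$ and $-\frac1{s-r-1}$, so
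\begin{equation}
\label{eq:tensor}
\omega_2(A\otimes K)=\max\left\{\omega_2(A),\ \frac{-\omega_{\min}(A)}{s-r-1}\right\}.
\end{equation}

Let $r\geq1$. The first term of (\ref{eq:tensor}) is at most $\frac1{r+1}$ by Lemma~\ref{lem:identity}, and so is the second, because $s\geq2H\geq2r+2$. As $G$ is connected and $n\geq3$, some vertex $u$ has two neighbors. When $v_1=\dots=v_r=u$, the position $y$ can be $u$ or either of these neighbors, so the first term equals $\frac1{r+1}$. Therefore $\nu^{(r-1)}(Z)=\frac r{r+1}$.

Let $r=0$. Then $A=(1-\frac1h)I+\frac1hW_G$ by Lemma~\ref{lem:urn}(b). We have $h\geq\frac32$, and $\nu_2(G)\leq\frac n{n-1}\leq\frac43$ because $W_G$ has trace zero. Hence $\omega_2(A)=1-\nu_2(G)/h\geq\frac19$ and $\omega_{\min}(A)\geq1-2/h\geq-\frac13$. Since $s-1\geq3$, the first term attains the maximum in (\ref{eq:tensor}), and $\nu^{(-1)}(Z)=\nu_2(G)/h$.
\end{proof}

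\section{Discussion and future directions}
\label{sec:conc}
Lemma~\ref{lem:identity} used only exchangeability and the urn rule. It made no assumption on how the first new position is chosen, which explains why $G$ and the harmonic number $h$ affect the global expansion alone.

Golowich~\cite[Section~5]{Gol21} gave heuristic evidence that no other weighting of the product complex improves the quadratic dependence on $k$. Although it is not needed for the main result, we note that formula (\ref{eq:forms}) confirms this prediction whenever the weight is spread over $G$.

\begin{proposition}
\label{prop:barrier}
Let $X$ be any pure weighted $H$-dimensional complex with vertices in $V(G)\times[s]$ whose faces each have at most two positions. If $p=\sum_u\Pr[v_1=u]^2$ is less than $\frac12$, then for $0\leq k\leq H-1$ the up-down walk on $X$ satisfies
\[\nu_2(\Wud_k)\leq\frac{2}{(1-2p)(k+2)(k+1)}.\]
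\end{proposition}
\begin{proof}
For $\sigma\in X(k)$, let $f_u(\sigma)$ count the vertices of $\sigma$ with position $u$. These counts sum to $k+1$ and at most two are nonzero, so $\sum_uf_u^2\geq(k+1)^2/2$. Also $\bE f_u(\sigma_{k+1})=(k+1)\Pr[v_1=u]$. Together with (\ref{eq:forms}), this gives
\[\sum_u\Var f_u(\sigma_{k+1})\geq(k+1)^2\left(\tfrac12-p\right),\qquad\sum_u\cE^{\ud}(f_u)=\frac{k+1}{k+2}\Pr[v_{k+1}\neq v_{k+2}]\leq\frac{k+1}{k+2}.\]
Now sum the inequality $\cE^{\ud}(f_u)\geq\nu_2(\Wud_k)\Var f_u(\sigma_{k+1})$ over $u$.
\end{proof}

For example, if no position has probability above $\frac14$, then the gap is at most $\frac4{(k+2)(k+1)}$. A product construction with spread-out weights and gap $\Omega(\frac1k)$ must therefore let a face occupy more than two positions. It would be interesting to know whether urns with more colors can supply suitable weights while keeping the degree bounded.

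\begin{thebibliography}{HLW06}

\bibitem[AL20]{AL20}
Vedat~Levi Alev and Lap~Chi Lau.
Improved analysis of higher order random walks and applications.
In {\em STOC 2020}, pages 1198--1211, 2020.

\bibitem[CL26]{CL26}
Xiaoyu Chen and Kuikui Liu.
Spectral gap of down-up walks via trickle-down: A simplified and sharpened analysis.
arXiv:2609.19514, 2026.

\bibitem[DK17]{DK17}
Irit Dinur and Tali Kaufman.
High dimensional expanders imply agreement expanders.
In {\em FOCS 2017}, pages 974--985, 2017.

\bibitem[EP23]{EP23}
Florian Eggenberger and George P\'olya.
\"Uber die Statistik verketteter Vorg\"ange.
{\em Zeitschrift f\"ur Angewandte Mathematik und Mechanik}, 3(4):279--289, 1923.

\bibitem[Gol21]{Gol21}
Louis Golowich.
Improved product-based high-dimensional expanders.
In {\em APPROX/RANDOM 2021}, volume 207 of {\em LIPIcs}, pages 38:1--38:17, 2021.
Statement numbers refer to arXiv:2105.09358.

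\bibitem[HLW06]{HLW06}
Shlomo Hoory, Nathan Linial, and Avi Wigderson.
Expander graphs and their applications.
{\em Bulletin of the American Mathematical Society}, 43(4):439--561, 2006.

\bibitem[KM17]{KM17}
Tali Kaufman and David Mass.
High dimensional random walks and colorful expansion.
In {\em ITCS 2017}, volume 67 of {\em LIPIcs}, pages 4:1--4:27, 2017.

\bibitem[KO18]{KO18}
Tali Kaufman and Izhar Oppenheim.
High order random walks: Beyond spectral gap.
In {\em APPROX/RANDOM 2018}, volume 116 of {\em LIPIcs}, pages 47:1--47:17, 2018.

\bibitem[KO20]{KO20}
Tali Kaufman and Izhar Oppenheim.
High dimensional expanders and coset geometries.
arXiv:1710.05304v3, 2020.

\bibitem[KZ09]{KZ09}
Kshitij Khare and Hua Zhou.
Rates of convergence of some multivariate Markov chains with polynomial eigenfunctions.
{\em Annals of Applied Probability}, 19(2):737--777, 2009.

\bibitem[LMY20]{LMY20}
Siqi Liu, Sidhanth Mohanty, and Elizabeth Yang.
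High-dimensional expanders from expanders.
In {\em ITCS 2020}, volume 151 of {\em LIPIcs}, pages 12:1--12:32, 2020.

\bibitem[LSV05]{LSV05}
Alexander Lubotzky, Beth Samuels, and Uzi Vishne.
Explicit constructions of Ramanujan complexes of type $\tilde{A}_d$.
{\em European Journal of Combinatorics}, 26(6):965--993, 2005.

\bibitem[Mao26]{Mao26}
Songtao Mao.
Abelian Cayley high-dimensional expanders with polylogarithmic degree.
arXiv:2609.08937, 2026.

\end{thebibliography}

\end{document}
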